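\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}\quad}

\begin{document}

\title{The weak Painlev\'e property of a $(2+1)$ dimensional
Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $(2+1)$ dimensional Camassa-Holm equation of Kraenkel and
Zenchuk has the weak Painlev\'e property along its particle paths: a movable
singularity that a particle reaches in finite complex time is algebroid. If a
particle reaches a smooth singular manifold $x+\psi(y,t)=0$ then, with no
assumption on growth or branching, there are exactly three possibilities. Two
are the square root expansions found formally by Gordoa, Pickering and
Senthilvelan, and the third involves cube roots. All three converge for
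arbitrary holomorphic data.
\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{FF,CH},
\begin{equation}
u_t+2\kappa u_x-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\label{ch}
\end{equation}
is a standard example of an integrable partial differential equation (PDE)
that fails the Painlev\'e test \cite{WTC}. Gilson and Pickering \cite{GP}
showed that its formal expansions contain cube roots, and so are weak
Painlev\'e expansions in the sense of \cite{RDG}; see also \cite{Hone}. The
equation is better behaved along its particle paths, which McKean \cite{McK}
expressed, for real decaying data, through Fredholm determinants.

Several $(2+1)$ dimensional versions of (\ref{ch}) are known; see for example
\cite{Johnson,EP}. We consider that of Kraenkel and Zenchuk \cite{KZ},
\begin{align}
&m_t-um_x-2mu_x=0,\nonumber\\
&mu_y+u_x-u_{xx}-2p_x=0,\label{kz}\\
&m^2p_y+mp_x+mp_{xx}-pm_x-m_xp_x=0.\nonumber
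\end{align}
Its spectral problem is treated in \cite{Zen}, and its similarity reductions
in \cite{KSZ}. Gordoa, Pickering and Senthilvelan \cite{GPS} found two
families of formal solutions in powers of $\phi^{1/2}$, where
$\phi=x+\psi(y,t)$. As far as we know, theirs is the most complete account of
the singularities of (\ref{kz}).

A formal test does not show that its series converge. More seriously, it does
not show that an actual singularity must be described by such a series. There
are general methods for the first question \cite{KS,GT}. The second requires
control of analytic continuation. It has been answered, for example, for the
self-dual gauge field equations \cite{Ward}, for $(1+1)$ dimensional soliton
equations of parabolic type \cite{Domrin}, and for some ordinary differential
equations (ODEs) with algebraic branching \cite{Shim,FH}. Equation (\ref{kz})
has the further difficulty that its characteristics depend on the solution.

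Here we answer both questions for (\ref{kz}). We find that the movable
singularities reached by its particles are always algebroid. On a smooth
singular manifold they are given by the two expansions of \cite{GPS}, or by a
third which does not appear there. All three expansions converge.

\section{Painlev\'e analysis}

All variables are complex. We put $w=(p+p_x)/m$ and write (\ref{kz}) as
\begin{equation}
\begin{aligned}
&m_t=um_x+2mu_x, &\quad& mu_y+u_x-u_{xx}=2p_x,\\
&p+p_x=mw, && p_y+w_x=0.
\end{aligned}
\label{sys}
\end{equation}
By a solution we mean a holomorphic solution of (\ref{sys}). Since
$w_x=-p_y$, the holomorphy of $w$ is automatic unless $m$ vanishes
identically in $x$ for some $(y,t)$.

A \emph{particle path} is a curve in the domain of the solution obtained by
continuing a solution of $dx/dt=-u$, with $y$ fixed, along a path in the
$t$-plane. The particle \emph{reaches} a point of $\mathbb C^3$ if this curve
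converges to it. A function is \emph{algebroid} at a point if it satisfies a
monic polynomial equation with coefficients meromorphic near that point.

\begin{theorem}\label{t1}
Let a solution be given on an unramified domain over $\mathbb C^3$ whose
sections $(y,t)=\mathrm{const}$ are connected. Suppose that a particle reaches
$(x_*,y_*,t_*)$, and that the section at $(y_*,t_*)$ is not empty. Then $m$,
$u$ and $p$, taken along the end of the path, are algebroid at
$(x_*,y_*,t_*)$.
\end{theorem}

Nothing is assumed here about the shape of the singular set. The condition on
the section excludes only singularities that occur for all $x$ at once. These
are characteristic, and are arbitrary already for $m=1$, $p=0$, $u=u(t)$.

Now let $\psi(y,t)$ be holomorphic in a bidisc $P$. Put $\phi=x+\psi$, and let
$S$ be the manifold $\phi=0$, $(y,t)\in P$.

\begin{theorem}\label{t2}
For a solution on the universal covering of
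$\{0<|\phi|<R,\ (y,t)\in P\}$, the following are equivalent.
\begin{itemize}
\item[(a)] Some particle reaches a point of $S$.
\item[(b)] $u$ has finitely many branches, and $(u-\psi_t)/\phi$ is unbounded
near some point of $S$.
\item[(c)] Either the solution extends holomorphically to $S$, with
$u\not\equiv\psi_t$ there, or it is given throughout $0<|\phi|<R$ by
convergent series
\begin{equation}
u=\psi_t+\phi^{\alpha}\sum_{j\ge0}a_j\phi^{j/k},\quad
m=\phi^{-2\alpha}\sum_{j\ge0}b_j\phi^{j/k},\quad
p=\phi^{\alpha-1}\sum_{j\ge0}c_j\phi^{j/k}.
\label{ser}
\end{equation}
Here $\alpha=1-1/k$, the coefficients are holomorphic in $P$,
$a_0b_0\not\equiv0$, and one of the following holds.

\case{Case 1} $k=2$, \ $2\psi_yb_0\equiv1$, \ $c_0=-a_0/2$.

\case{Case 2} $k=2$, \ $2\psi_yb_0\equiv-1$, \ $c_0=0$.

\case{Case 3} $k=3$, \ $\psi_y\equiv0$, \ $c_0=-a_0/3$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t3}
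Prescribe holomorphic functions $(\psi,a_0,b_1,c_1,b_2)$ in Case 1, or
$(\psi,a_0,b_1,c_1,c_2)$ in Case 2, near a point where $a_0\psi_y\ne0$. In
Case 3 prescribe $(\psi(t),a_0,b_0,c_1,a_2)$ near a point where $a_0b_0\ne0$.
Then there is a unique formal solution (\ref{ser}) with these data, and it
converges for small $\phi\ne0$ and $(y,t)$ near that point.
\end{theorem}

The proofs take six steps: (i) passing to particle coordinates,
(ii) continuing the solution meromorphically in these coordinates,
(iii) deducing that its branching is algebraic, (iv) finding the leading
orders, (v) finding the resonances and checking compatibility, and
(vi) proving convergence. In (vii) we give examples showing that the results
are sharp.

\subsection{(i) Particle coordinates}

Let $x=X(\xi,y,t)$, where $X_t=-u$ and $X_\xi\neq0$. Define
\[
M=mX_\xi^2,\quad V=X_\xi+\frac{MX_y-X_{\xi\xi}}{X_\xi},\quad
z=e^{-X},\quad q=e^Xp,\quad \hat q=\frac{e^Xw}{X_\xi}.
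\]
In the coordinates $(\xi,y,t)$, let
$L=M\partial_y-\partial_\xi^2-V\partial_\xi$. Then $p=zq$, and (\ref{sys})
becomes
\begin{equation}
M_t=0,\quad V_t=-2p_\xi,\quad Lz=0,\quad
q_\xi=M\hat q,\quad q_y+\hat q_\xi=V\hat q.
\label{lag}
\end{equation}
To see this, keep the derivatives of $m,u,p,w$ in the original variables.
From $X_{\xi t}=-u_xX_\xi$ we obtain $(X_y/X_\xi)_t=-u_y/X_\xi$ and
$(X_{\xi\xi}/X_\xi)_t=-u_{xx}X_\xi$. Hence
\[
M_t=X_\xi^2(m_t-um_x-2mu_x)=0,\qquad V_t=-X_\xi(mu_y+u_x-u_{xx}).
\]
In the original variables $L=X_\xi^2(m\partial_y-\partial_x^2-\partial_x)$,
which annihilates $e^{-x}$. Finally $q_\xi=e^XX_\xi mw$,
$q_y=e^X(X_ymw-w_x)$ and $\hat q_\xi=e^X(w+w_x)-\hat qX_{\xi\xi}/X_\xi$, which
give the last two equations.

\subsection{(ii) Meromorphic continuation}

\begin{proposition}\label{p1}
Let $A,B,C\subset\mathbb C$ be simply connected domains containing $0$, and
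let a solution be given in particle coordinates near the origin. Suppose that
$X(\xi,y,0)$ and $M$ extend holomorphically to $A\times B$, with
$X_\xi(\xi,y,0)\ne0$. Suppose also that the values of $u,u_x,p,w$ on $\xi=0$
extend holomorphically to $B\times C$. Then there are functions $\tau,\tau_1$
holomorphic in $A\times B\times C$, with $\tau=1$ at $t=0$, such that
\begin{equation}
e^{-X}=\frac{\tau_1}{\tau},\qquad u=-X_t,\qquad m=\frac{M}{X_\xi^2},\qquad
p=\frac{(\log\tau)_{\xi t}}{X_\xi}.
\label{tau}
\end{equation}
Thus $z,m,u,p$ are meromorphic in $A\times B\times C$. Moreover, for each
$(y,t)\in B\times C$ and each constant $\lambda$, the function
$\tau_1-\lambda\tau$ does not vanish identically in $\xi$.
\end{proposition}

The idea is that (\ref{lag}) is a squared eigenfunction flow \cite{OC}, so
that evolution over a finite time is a binary Darboux transformation
\cite{MS} with a continuous index. We construct this transformation near the
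origin, and then continue its kernel using only linear equations.

\case{The linear problem}
For a function $f$ and a pair $(g,\hat g)$ with $g_\xi=M\hat g$, put
\[
\Omega[f,g]=\int_0^y(gf_y-\hat gf_\xi)\big|_{\xi=0}\,dy
+\int_0^\xi gf_\xi\,d\xi .
\]
Write $N=Lf$ and $\hat N=g_y+\hat g_\xi-V\hat g$. Since
$(gf_\xi)_y-(gf_y-\hat gf_\xi)_\xi=\hat Nf_\xi-\hat gN$, we have
\begin{equation}
\Omega_\xi=gf_\xi,\qquad
\Omega_y=gf_y-\hat gf_\xi+\int_0^\xi(\hat Nf_\xi-\hat gN)\,d\xi .
\label{om}
\end{equation}
Consider the evolution equations
\begin{equation}
f_t=z\,\Omega[f,q],\qquad g_t=qE,\qquad \hat g_t=\hat qE-p\hat g,
\qquad E=\Omega[z,g]-zg.
\label{ev}
\end{equation}
After integrating $qf_y$ by parts, these are linear ODEs with bounded
operator coefficients, holomorphic in $t$. The Banach spaces consist of
holomorphic functions on a small bidisc in $(\xi,y)$, with $f,f_\xi$,
respectively $g,\hat g$, bounded. As $E_\xi=-zg_\xi$, we have
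$(g_\xi-M\hat g)_t=-p(g_\xi-M\hat g)$, so the constraint on $g$ is preserved.

From (\ref{lag}) and (\ref{om}),
\[
L\Omega[f,q]=qN-2q_\xi f_\xi-M\!\int_0^\xi\!\hat qN\,d\xi,\qquad
E_y=-zg_y-\hat gz_\xi+\int_0^\xi\! z_\xi\hat N\,d\xi .
\]
We substitute these into
\begin{align*}
N_t&=zL\Omega[f,q]-2z_\xi qf_\xi+2p_\xi f_\xi,\\
\hat N_t&=qE_y+\hat qE_\xi+p_\xi\hat g-p\hat g_\xi+pV\hat g,
\end{align*}
and obtain
\[
N_t=pN-zM\int_0^\xi\hat qN\,d\xi,\qquad
\hat N_t=-p\hat N+q\int_0^\xi z_\xi\hat N\,d\xi .
\]
By uniqueness for these linear ODEs on a smaller bidisc, the conditions
$N=\hat N=0$ are also preserved. When they hold,
\begin{equation}
\partial_t\Omega[f,g]=\Omega[f,q]\,\Omega[z,g].
\label{ric}
\end{equation}
Indeed, both sides vanish at $\xi=y=0$. By (\ref{om}) and (\ref{ev}), both
have $\xi$-derivative $qf_\xi\Omega[z,g]+gz_\xi\Omega[f,q]$ and $y$-derivative
$(qf_y-\hat qf_\xi)\Omega[z,g]+(gz_y-\hat gz_\xi)\Omega[f,q]$.

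\case{The Fredholm equation}
For small $\sigma$, let $(f^\sigma,g^\sigma,\hat g^\sigma)$ be the solution
of (\ref{ev}) that equals $(z,q,\hat q)$ at $t=\sigma$. It is holomorphic in
all variables and satisfies $N=\hat N=0$. Suppressing $(\xi,y)$, put
\[
\mathcal K(\sigma,s,t)=\Omega[f^\sigma,g^s],\qquad
K(\sigma,s)=\mathcal K(\sigma,s,0),\qquad F(\sigma)=f^\sigma|_{t=0}.
\]
Equations (\ref{ev}) and (\ref{ric}) give
\[
\partial_tf^\sigma=z\,\mathcal K(\sigma,t,t),\qquad
\partial_t\mathcal K(\sigma,s,t)=\mathcal K(\sigma,t,t)\,\mathcal K(t,s,t).
\]
The second of these is the Krein-Bellman equation for a resolvent kernel
\cite{Bell}. Accordingly, let
\[
\Delta(\sigma,s,t)=\mathcal K(\sigma,s,t)-K(\sigma,s)
-\int_0^tK(\sigma,s')\mathcal K(s',s,t)\,ds'.
\]
Then $\Delta=0$ at $t=0$, and
$\partial_t\Delta=\Delta(\sigma,t,t)\mathcal K(t,s,t)$. By induction $\Delta$
is divisible by every power of $t$, so $\Delta=0$. It follows that
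\begin{equation}
f^\sigma-F(\sigma)-\int_0^tK(\sigma,s)f^s\,ds=0,
\label{fred}
\end{equation}
because the left side vanishes at $t=0$ and has $t$-derivative
$z\Delta(\sigma,t,t)$.

Let
\begin{equation}
\tau=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_0^t\!\!\cdots\!\int_0^t
\det\big[K(s_i,s_j)\big]_{i,j=1}^n\,ds_1\cdots ds_n
\label{det}
\end{equation}
be the Fredholm determinant. Let $D(\sigma,s)$ be the first minor, that is,
the same series with each determinant bordered by a row with first argument
$\sigma$ and a column with second argument $s$. For small $t$, Fredholm's
formula gives $\mathcal K=D/\tau$. Solving (\ref{fred}) and setting
$\sigma=t$, we find
\[
z=\frac{\tau_1}{\tau},\qquad \tau_1=\tau F(t)+\int_0^tD(t,s)F(s)\,ds .
\]
Termwise differentiation of (\ref{det}) gives $\tau_t=-D(t,t)$, that is,
\begin{equation}
(\log\tau)_t=-\Omega[z,q].
\label{taut}
\end{equation}
Hence $(\log\tau)_{\xi t}=-qz_\xi=pX_\xi$. This proves (\ref{tau}) near the
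origin.

\case{Continuation of the kernel}
On $\xi=0$, integration of $X_t=-u$ and $X_{\xi t}=-u_xX_\xi$ shows that
$z,z_\xi,q,\hat q$ are holomorphic in $B\times C$, with $z_\xi\ne0$. Also on
$\xi=0$, equations (\ref{ev}) together with
$(f_\xi)_t=z_\xi\Omega[f,q]+pf_\xi$ form a closed linear system for
$(f,f_\xi,g,\hat g)$. Exhaust $B$ by smoothly bounded, simply connected,
relatively compact subdomains containing $0$. On the bounded holomorphic
functions on each of these, the coefficients of the system are bounded
operators, holomorphic in $t\in C$. As $C$ is simply connected, the values of
$f^\sigma,f^\sigma_\xi,g^\sigma,\hat g^\sigma$ on $\xi=0$ extend
holomorphically to $(y,t,\sigma)\in B\times C\times C$.

Now set $t=0$. The equation $N=0$, and the pair $g_\xi=M\hat g$, $\hat N=0$,
both have the form
\[
f_\xi=\beta_1h,\qquad h_\xi=\beta_2f_y+\beta_3h,
\]
with $\beta_i$ holomorphic in $A\times B$. Multiplying $h$ by
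$\exp(-\int_0^\xi\beta_3\,d\xi)$, we may assume that $\beta_3=0$. The Cauchy
problem at $\xi=0$ is then solved, as for the heat equation, by
\[
f=\sum_{n\ge0}T^nf_0,\qquad
f_0=f|_{\xi=0}+h|_{\xi=0}\int_0^\xi\beta_1\,d\xi,\qquad
Tf=\int_0^\xi\beta_1\int_0^{\xi'}\beta_2f_y\,d\xi''d\xi'.
\]
The term $T^nf_0$ contains $2n$ integrations in $\xi$ and $n$ derivatives in
$y$. On a compact set, we apply Cauchy's estimate $n$ times, each time using
$1/n$ of a fixed margin in $B$. This gives
$|T^nf_0|\le\mathrm{const}^{\,n+1}n^n/(2n)!$, so the series converges locally
uniformly for $(\xi,y,\sigma)\in A\times B\times C$. Its sum agrees with the
local solution, since the Cauchy data determine the Taylor series in $\xi$.

Thus $F$ and $K$ are holomorphic for $(\xi,y)\in A\times B$ and
$\sigma,s\in C$. We take the integrals in $\tau$, $D$ and $\tau_1$ along any
path from $0$ to $t$ in $C$. By Hadamard's inequality the series converge
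locally uniformly, so $\tau$ and $\tau_1$ are holomorphic in
$A\times B\times C$.

Finally, on $\xi=0$ the right side of (\ref{taut}) is holomorphic in
$B\times C$, so $\tau(0,y,t)\neq0$. The $\xi$-derivative of $\tau_1/\tau$ at
$\xi=0$ is $z_\xi\ne0$. This gives the last assertion, and Proposition
\ref{p1} is proved.

\subsection{(iii) Branching of solutions}

We use Proposition \ref{p1} with the origin moved to any convenient point,
and call the initial time $t_0$. The particle flow depends holomorphically on
its initial data. By the identity theorem, (\ref{tau}) therefore persists, as
an identity of germs in $(\xi,y,t)$, along every particle path that has its
label in $A\times B$ and whose time stays in $C$. Along such a path
$X_\xi\ne0$.

\case{Proof of Theorem \ref{t1}}
Take a point of the section at $(y_*,t_*)$, with coordinate $x_0$. Choose
discs $B\ni y_*$ and $C\ni t_*$ so small that the particles starting from
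$x_0$ at any time in $C$, with $y\in B$, exist throughout $C$. Choose a time
$t_0$ on the given path after which its time stays in $C$.

In the section at $(y_*,t_0)$, join $x_0$ to the given particle by a simple
arc. Let $\xi\in A$ be a conformal coordinate on a relatively compact, simply
connected neighbourhood of the arc. After shrinking $B$, Proposition \ref{p1}
applies, with the particles from $x_0$ playing the part of $\xi=0$.

Let $\xi_*$ label the given particle, and consider the hypersurface
$\tau_1=e^{-x}\tau$ near $(\xi_*,x_*,y_*,t_*)$. By the last assertion of
Proposition \ref{p1} and the Weierstrass preparation theorem, it is a finite
branched covering of a neighbourhood of $(x_*,y_*,t_*)$. Along the end of the
path, the graph $x=X(\xi,y,t)$ lies in one of its irreducible components. No
nonzero holomorphic function of $(\xi,y,t)$ vanishes identically on this
graph, so $m,u,p$ are meromorphic on that component. Their elementary
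symmetric functions over its sheets are meromorphic in $(x,y,t)$. This proves
Theorem \ref{t1}.

\case{Theorem \ref{t2}: (a) implies (b)}
Choose $B$, $C$ and $t_0$ as above, and label the particles by
\begin{equation}
X(\xi,y,t_0)=e^\xi-\psi(y,t_0),\qquad
\xi\in A=\{\mathrm{Re}\,\xi<\log R\}.
\label{lab}
\end{equation}
On the given particle, $e^{-\phi}=e^{-\psi}\tau_1/\tau$ is a meromorphic
function of $t\in C$, because $\tau=1$ at $t_0$. Since $\phi\to0$ along the
path, $\phi(t)$ extends holomorphically to $t_*$, with a zero of finite order
$n\geq1$. Thus $(\psi_t-u)/\phi=\phi'(t)/\phi(t)$ is unbounded.

Starting from a late point of the path, continue the particle round a small
circle about $t_*$. It stays in $0<|\phi|<R$, winds $n$ times round $S$, and
returns to the same $x$. By (\ref{tau}), the germs of $X,m,u,p$ in
$(\xi,y,t)$ return to themselves. As $X_\xi\ne0$, so do the germs of $m,u,p$
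in $(x,y,t)$. Hence these functions have period $2\pi in$ in $\log\phi$,
which proves (b).

\case{Theorem \ref{t2}: (b) implies an expansion (\ref{ser})}
If $m\equiv0$, then (\ref{sys}) reduces to linear ODEs in $x$ with constant
coefficients, and the solution is holomorphic on $S$. We therefore assume
$m\not\equiv0$.

By (b), $u$ is single-valued in $\vartheta=\phi^{1/n}$ for some $n$. We may
also choose $(y_0,t_0)$ at which the Laurent series of $(u-\psi_t)/\phi$ in
$\vartheta$ has a nonzero principal part. The particles obey
$\vartheta_t=\vartheta(\psi_t-u)/(n\phi)$. Fix $\rho>0$ with
$\rho^n<\min(R,1)$. Take discs $B\ni y_0$ and $C\ni t_0$ so small that any
particle lying on $|\vartheta|=\rho$ at some time in $C$ exists throughout
$C$, and satisfies $|\vartheta|>\rho/2$ there. By uniqueness, a particle that
starts in $|\vartheta|<\rho/2$ never meets $|\vartheta|=\rho$ while its time
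stays in $C$.

Apply Proposition \ref{p1} with the labels (\ref{lab}), with particles
starting on $|\vartheta|=\rho$ playing the part of $\xi=0$. Let $A'$ be the
half-plane $|e^{\xi/n}|<\rho/2$, and fix $(\xi,y)\in A'\times B$. The function
$e^{-\psi}\tau_1/\tau$ is meromorphic in $t$ and differs from $1$ at $t_0$. It
therefore equals $1$ only on a discrete set. Along any path in $C$ avoiding
that set the particle can be continued: it stays in $|\vartheta|<\rho$, and
the identity $e^{-\phi}=e^{-\psi}\tau_1/\tau$ keeps it away from
$\vartheta=0$.

Consequently $e^{-\psi}\tau_1/\tau$ takes its values in the image of the disc
$|\phi|\le\rho^n<1$ under the exponential. By Riemann's extension theorem,
\[
\Phi=-\mathrm{Log}\,(e^{-\psi}\tau_1/\tau)
\]
is holomorphic and bounded in $A'\times B\times C$. Near any point where
$\Phi\ne0$, it equals $X+\psi$ for the particle flow of a branch of the given
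solution.

Suppose that $\Phi$ has no zeros. It has period $2\pi in$ in $\xi$, since
this is true for $t$ near $t_0$. Being bounded, it is a holomorphic function
of $\vartheta_0=e^{\xi/n}$ in the full disc $|\vartheta_0|<\rho/2$. At $t_0$
it equals $\vartheta_0^n$, so by the argument principle $\Phi/\vartheta_0^n$
is holomorphic and nonzero for all $(y,t)$. Then $\Phi_t/\Phi$ is holomorphic
at $\vartheta_0=0$. At $t=t_0$ this function is $(\psi_t-u)/\phi$, which
contradicts the choice of $(y_0,t_0)$.

So $\Phi$ vanishes on a hypersurface $Z$. Near a smooth point of $Z$ we have
$\Phi=\eta^k$, where $k\ge1$ and $d\eta\ne0$. None of $\eta_t$, $\eta_\xi$,
$M$ vanishes identically on this piece of $Z$:
\begin{itemize}
\item if $\eta_t$ did, $\Phi$ would vanish on a whole $t$-line, whereas
$\Phi\ne0$ at $t_0$;
\item if $\eta_\xi$ did, $\Phi$ would vanish on a whole $\xi$-line, contrary
to Proposition \ref{p1};
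\item if $M$ did, then $m\equiv0$, because the part of $Z$ where
$\eta_t\ne0$ projects onto an open set of labels $(\xi,y)$.
\end{itemize}
Near a point of $Z$ where $\eta_t\eta_\xi M\ne0$, we use $(\eta,y,t)$ as
coordinates. Then
\[
\phi=\eta^k,\qquad u-\psi_t=-k\eta^{k-1}\eta_t,\qquad
m=\frac{M}{k^2\eta^{2k-2}\eta_\xi^2},
\]
and $p$ is meromorphic with poles only on $\eta=0$.

Thus near one point of $S$ the solution is given by Laurent series in
$\phi^{1/k}$ with finite principal parts. By the identity theorem it has
period $2\pi ik$ in $\log\phi$ everywhere. Its Laurent coefficients are
holomorphic in $P$, and those which vanish near one point vanish identically.
Hence $u$ and $m$ have the form (\ref{ser}) throughout $0<|\phi|<R$, with
$a_0b_0\not\equiv0$, and $p$ has a finite principal part. It remains to
determine $k$ and the leading terms.

\subsection{(iv) Leading order analysis}

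If $k=1$, then $m$ and $u$ are holomorphic on $S$, and by (\ref{sys}) so are
$p$ and $w$. Let $k\ge2$, so that $\frac12\le\alpha<1$. By the order of a
series we mean the least exponent of $\phi$ whose coefficient is not
identically zero.

Suppose that $\psi_y\not\equiv0$ and $k\ge3$. Then $mu_y$ has order
$-\alpha-1$, which is less than the order $\alpha-2$ of $u_{xx}$. The second
and third equations of (\ref{sys}) show that $p$ has order $-\alpha$ and $w$
has order $\alpha-1$. So $p_y$ has order $-\alpha-1$ and $w_x$ has order
$\alpha-2$, contradicting $p_y+w_x=0$. Hence $k=2$. The same two equations
then show that $p$ and $w$ have order at least $-\frac12$.

Suppose that $\psi_y\equiv0$. Then $mu_y$ has order at least
$-\alpha>\alpha-2$. So $p$ has order $\alpha-1$ and $w$ has order
$3\alpha-2$. Unless $\alpha=\frac23$, $w_x$ has order $3\alpha-3<\alpha-1$,
and cannot cancel $p_y$. Hence $k=3$.

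In both situations we may put $\theta=\phi^{1/k}$ and
\[
u=\psi_t+\phi^\alpha a,\quad m=\phi^{-2\alpha}b,\quad p=\phi^{\alpha-1}c,\quad
w=\phi^{3\alpha-2}d,\quad u_x=\phi^{\alpha-1}v,
\]
where $a,b,c,d,v$ are power series in $\theta$ with coefficients depending on
$(y,t)$. Write $\delta=k^{-1}\theta\partial_\theta$ and $Q=bd-\theta^kc$, so
that $p_x=\phi^{\alpha-2}Q$. For $k=2$, and for $k=3$ with $\psi_y\equiv0$,
the system (\ref{sys}) is equivalent to
\begin{equation}
\begin{aligned}
\delta a&=v-\alpha a,\\
\delta b&=2\alpha b+(\theta b_t-2bv)/a,\\
\delta c&=(1-\alpha)c+Q,\\
\delta d&=(2-3\alpha)d-\theta^2c_y-\psi_yQ,\\
\delta v&=(1-\alpha+\psi_yb+\theta^k)v+b(\theta\psi_{yt}+\theta^2a_y)-2Q.
\end{aligned}
\label{fuchs}
\end{equation}
At $\theta=0$ this gives $v_0=\alpha a_0$ and
\[
b_0d_0=(\alpha-1)c_0,\quad (2-3\alpha-\psi_yb_0)d_0=0,\quad
(1-\alpha+\psi_yb_0)\alpha a_0=2b_0d_0 .
\]

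\case{Case 1} If $k=2$ and $d_0\not\equiv0$, then $\psi_yb_0=\frac12$ and
$c_0=-a_0/2$.

\case{Case 2} If $k=2$ and $d_0\equiv0$, then $\psi_yb_0=-\frac12$ and
$c_0=0$.

\case{Case 3} If $k=3$, then $b_0d_0=a_0/9$ and $c_0=-a_0/3$.

\medskip
This proves that (b) implies (c). For the series (\ref{ser}) the particle
equation is $\theta_t=-a/k$, which is regular at $\theta=0$. Particles
therefore reach $S$ wherever $a_0\ne0$. They also do so in the holomorphic
case, wherever $u\ne\psi_t$. Thus (c) implies (a), and Theorem \ref{t2} is
proved.

We note that $b_0$ is holomorphic in all of $P$. Hence on a smooth singular
manifold reached by a particle, $\psi_y$ vanishes either everywhere or
nowhere.

\subsection{(v) Resonances and compatibility conditions}

We now construct the formal solutions of Theorem \ref{t3}.

\case{Cases 1 and 2}
These are the two cases of \cite{GPS}. It is shown there that, when
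$a_0\psi_y\ne0$, all compatibility conditions hold and the series are
uniquely determined by five arbitrary functions. In the notation of that
paper these are $(\psi,u_0,m_{1/2},p_{1/2},m_1)$ and
$(\psi,u_0,m_{1/2},p_{-1/2},p_0)$ respectively, which are the functions
listed in Theorem \ref{t3}. The recursions divide only by $a_0$, $\psi_y$ and
nonzero constants.

\case{Case 3}
Let $j\ge1$ and $r=j/3$. The first equation of (\ref{fuchs}) gives
$v_j=(r+\frac23)a_j$. The other four express
\[
\begin{pmatrix}
2rb_0&ra_0&0&0\\
(r-\frac13)(r+\frac23)&2d_0&0&2b_0\\
0&-d_0&r-\frac13&-b_0\\
0&0&0&r
\end{pmatrix}
\begin{pmatrix}a_j\\ b_j\\ c_j\\ d_j\end{pmatrix}
\]
in terms of earlier coefficients and their derivatives. Since $b_0d_0=a_0/9$,
the determinant is $-a_0r^2(r+1)(r-\frac13)(r-\frac23)$. The resonances are
thus
\[
r=-1,\ 0,\ 0,\ \tfrac13,\ \tfrac23 .
\]
To check the last two, we combine the first two equations of (\ref{fuchs})
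into
\begin{equation}
ab_\theta+2ba_\theta=3b_t .
\label{ab}
\end{equation}

At $r=\frac13$ we find $d_1=0$. The equations for $c$ and $v$ then both
reduce to $b_1d_0=0$. So $b_1=0$, equation (\ref{ab}) gives
$a_1=3b_{0,t}/(2b_0)$, and $c_1$ is arbitrary.

At $r=\frac23$ we find $d_2=\frac12a_{0,y}$, and (\ref{ab}) gives
$b_2=-2b_0a_2/a_0$. The coefficient of $\theta^2$ in $Q$ is then
$Q_2=\frac12b_0a_{0,y}-\frac29a_2$, and $c_2=3Q_2$. The equation for $v$
reads $\frac49a_2=b_0a_{0,y}-2Q_2$, which holds identically. So $a_2$ is
arbitrary.

\medskip
In all three cases we therefore have a unique formal solution of
(\ref{fuchs}) with the prescribed data. Its coefficients are holomorphic in a
common neighbourhood of the given point.

\subsection{(vi) Convergence}

We use a majorant argument of the usual Fuchsian type \cite{KS,GT}. Let
$Y=\sum_{j\ge1}Y_j\theta^j$ be the vector $(a,b,c,d,v)$ minus its value at
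$\theta=0$. As $a_0\ne0$, the system (\ref{fuchs}) has the form
\[
\theta Y_\theta=J(y,t)Y+G(\theta,y,t,Y,\theta Y_y,\theta Y_t),
\]
with $J$ and $G$ holomorphic. As a power series in
$\theta,Y,\theta Y_y,\theta Y_t$, the function $G$ has no constant term and no
term linear in $Y$ alone.

Work on a small bidisc in $(y,t)$, and let $\ell\le1$ be the distance to its
boundary. The Nagumo norms $\|f\|_j=\sup\ell^j|f|$ satisfy
\[
\|f\|_{j+1}\le\|f\|_j,\qquad \|fg\|_{i+j}\le\|f\|_i\|g\|_j,\qquad
\|f_y\|_{j+1},\ \|f_t\|_{j+1}\le e(j+1)\|f\|_j .
\]
The last follows from Cauchy's estimate on a circle of radius $\ell/(j+1)$.
Put $\gamma_j=j\|Y_j\|_j$ and $\gamma=\sum\gamma_j\theta^j$. The coefficients
of $\theta^{j+1}$ in $\theta Y_y$ and $\theta Y_t$ then have $(j+1)$-norm at
most $6\gamma_j$.

For all large $j$, the matrix $(j-J)^{-1}$ has norm at most $2/j$. Hence,
coefficient by coefficient,
\[
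\gamma\ll\Pi(\theta)+2\hat G(\theta,\gamma,6\theta\gamma).
\]
Here $\hat G$ is a convergent scalar majorant of $G$, uniform in $(y,t)$ and
lacking the same terms. The polynomial $\Pi$, with $\Pi(0)=0$ and nonnegative
coefficients, accounts for the remaining values of $j$.

By the implicit function theorem, the equation
$\Gamma=\Pi+2\hat G(\theta,\Gamma,6\theta\Gamma)$ has a holomorphic solution
with $\Gamma(0)=0$. The coefficient of $\theta^j$ on its right side involves
only earlier coefficients of $\Gamma$, so $\gamma\ll\Gamma$ by induction. Thus
$Y$ converges for $|\theta|<\mathrm{const}\cdot\ell$. This proves Theorem
\ref{t3}.

\subsection{(vii) Scope of the results}

Condition (a) is easy to verify. Fix $y$, and suppose that
$|u-\psi_t|\ge\omega(|\phi|)>0$ on one ray $\arg\phi=\mathrm{const}$, for $t$
in a disc, where $\int_0ds/\omega(s)<\infty$. Starting close enough to $S$, we
can integrate $dt/d\phi=1/(\psi_t-u)$ along the ray up to $\phi=0$, so (a)
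holds. In particular, if $u-\psi_t$ has a leading exponent with real part less
than $1$, then logarithms and irrational powers cannot occur at any order.
Condition (b) shows that a finitely branched $u$ is always locally bounded
near $S$. It can have neither a pole nor an essential singularity there.

Some such condition is necessary. If $u$ is constant and $p=0$, then $m$ may
be any function of $(x+ut,y)$, so arbitrary singularities can be carried along
by the flow. Further examples come from (\ref{lag}) with $M=1$ and
$V=q=\hat q=0$. Any solution $z(\xi,y,t)$ of $z_y=z_{\xi\xi}$ gives a solution
\[
e^{-x}=z,\qquad u=z_t/z,\qquad m=z^2/z_\xi^2,\qquad p=0
\]
of (\ref{kz}) wherever $zz_\xi\ne0$.

First take $z=e^{y-\xi}+t(1+e^{\lambda^2y-\lambda\xi})$, with $\lambda>1$
irrational. Then $m\equiv1$ at $t=0$. For $t\ne0$ put $\phi=x+\log t$ and
$s=e^{y-\xi}$, so that
\[
s+te^{(\lambda^2-\lambda)y}s^\lambda=t(e^{-\phi}-1),\qquad
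u=e^x\big(1+e^{(\lambda^2-\lambda)y}s^\lambda\big).
\]
On the branch $s\sim-t\phi$, the function $u$ contains $\phi^\lambda$ and has
infinitely many branches. Thus the restriction to singularities reached by
particles cannot be removed, even when $m$ is initially constant.

Next take $z=1+t\xi+e^{y\partial_\xi^2}\xi^n$, with $n\ge2$. The particle
$\xi=y=0$ is regular for $t\ne0$ and reaches the origin. At $y=t=0$ we have
$u=e^x(e^{-x}-1)^{1/n}$. Thus the number of branches in Theorem \ref{t1} can
be arbitrarily large, although by Theorem \ref{t2} it is at most three on a
smooth singular manifold $x+\psi(y,t)=0$.

\section{Conclusions}

We have shown that the Kraenkel-Zenchuk equation (\ref{kz}) has the weak
Painlev\'e property along its particle paths. The reason is that its solutions
are meromorphic in particle coordinates on any product domain where their
characteristic data are regular. If a single particle reaches a smooth
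singular manifold, the solution about the whole manifold is a convergent
Puiseux series of one of three types. These are the two square root expansions
of \cite{GPS} and a cube root expansion, which extends that of the CH equation
\cite{GP}. Each occurs with arbitrary holomorphic data. For this
non-semilinear PDE, the weak Painlev\'e test, once Case 3 is included,
therefore describes all smooth singular manifolds $x+\psi(y,t)=0$ that the
flow can reach.

\end{document}
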